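\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed,cite,hyperref}
\newcommand{\BN}{\mathcal{B}}
\newcommand{\LN}{\mathcal{L}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{e}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge Renormalizable axion models in which}\\[0.4cm]
{\huge B and L are violated by axion emission}\\[1.2cm]
\textbf{Abstract}
\end{center}

\begin{quote}
\noindent When the Peccei-Quinn symmetry is unified with baryon ($\BN$) and lepton ($\LN$) numbers, nucleon decays that emit an axion are normally far slower than those that do not. We reverse this hierarchy for a genuine QCD axion. For every pattern $(\Delta\BN,\Delta\LN)$ allowed by color and Lorentz invariance, a renormalizable model is constructed in which the axion is the Goldstone boson of that combination of $\BN$ and $\LN$. One-axion amplitudes with this pattern arise at order $1/f_a$, while all the axion-free ones start at order $1/f_a^2$, at any number of loops. The reason is that $\BN$ and $\LN$ are accidentally conserved for any constant value of the axion field. This relative suppression is optimal, and it can be enforced by exact symmetries alone. In the $\BN+\LN$ model, $p\rightarrow e^+a^0$ can lie close to its experimental bound, with a $p\rightarrow e^+\pi^0$ rate smaller by many orders of magnitude.
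\end{quote}

\hrule
\tableofcontents
\vskip 0.6cm
\hrule

\section{Introduction}

The axion solves the strong CP puzzle at the price of a new global symmetry, that of Peccei and Quinn (PQ)~\cite{PQ,WW}. Since the Standard Model (SM) already has two global symmetries, baryon number $\BN$ and lepton number $\LN$, it is economical to identify the PQ symmetry with one of their combinations~\cite{Reig,QS,Ohata}. Arias-Arag\'on and Smith~\cite{AS} did so systematically with leptoquarks and diquarks, for $(\Delta\BN,\Delta\LN)=(1,\pm1)$, $(2,0)$ and $(1,\pm3)$, together with the $(0,2)$ seesaw.

In most such models, the axion plays no visible role in nucleon decay, because its emission costs a factor $1/f_a$, with $f_a$ its decay constant. For instance, the recent model of Ref.~\cite{Camara} has $\Gamma(p\rightarrow e^+\pi^0a^0)/\Gamma(p\rightarrow e^+\pi^0)\sim10^{-27}$. The exception is a class of scenarios of Ref.~\cite{AS}, in which the $\BN$ or $\LN$ violating operators contain an axion field. As recalled below, these need massive vector fields with no UV completion, and their symmetries do not forbid the axion-free operators.

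Nucleon decays into axions have since been studied with effective operators~\cite{Fridell,Li,Fan}. Ref.~\cite{Li} obtains one of these from a diquark and two vector-like quarks, but takes as an input a dimension-five axion coupling between the two. For $\Delta\BN=2$, Ref.~\cite{BS} finds that the couplings of a QCD axion are accompanied by axion-free $n-\bar n$ mixing, in vacuum or in decays. Complete models do exist for other light bosons~\cite{HS,Ma}, which can simply carry away a conserved charge. The prototype is the charged majoron of Burgess and Cline~\cite{BC}. The QCD axion, a single real field coupled to $G\tilde G$, cannot carry such a charge. To our knowledge, no renormalizable QCD axion model is known in which a symmetry makes axion emission dominate.

Our goal is to construct such models, and to do it for every $(\Delta\BN,\Delta\LN)$. Two ingredients are borrowed: the $SU(2)\otimes U(1)$ Yukawa structure of the charged majoron model~\cite{BC}, and the use of an off-diagonal axion current between two heavy fermions~\cite{Li}. The new step is to arrange for the vacuum to be a single circle, along which an anomalous combination of $\BN$ and $\LN$ is truly broken, while at each point of the circle the matter fields see unbroken baryon and lepton numbers. The violation is then tied to motion along the circle, that is, to the axion.

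In Sec.~\ref{Sec2}, we set up the models, derive their all-order selection rule, and show that it cannot be improved. In Sec.~\ref{Sec3}, they are coupled to quarks and leptons, first for $\BN\pm\LN$ and $\BN$, then for an arbitrary pattern. Results and limitations are collected in Sec.~\ref{Ccl}.

\section{Axion and mediator models\label{Sec2}}

We use the notation of Ref.~\cite{AS}. The Higgs doublet $H$ has hypercharge $+1$, and the colored scalars needed here are $S_1^{2/3}\sim(\mathbf3,\mathbf1,-2/3)$, $S_1^{4/3}\sim(\mathbf3,\mathbf1,4/3)$ and $S_2^{1/3}\sim(\mathbf3,\mathbf2,1/3)$. The KSVZ Lagrangian~\cite{KSVZ}, $\mathcal L_{\rm KSVZ}$, contains the SM with right-handed neutrinos, a complex singlet $\phi$, and a color triplet $\Psi$ with the coupling $y\phi\bar\Psi_L\Psi_R$. We take $\Psi$ number to be conserved, and neglect the axion mass and electroweak instantons.

\subsection{Introducing axion-induced processes}

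Let us write $Q=(\BN,\LN)$, and call $\Delta=(b,l)\neq(0,0)$ a pattern of violation. Color invariance forces $b$ to be an integer, and Lorentz invariance forces $3b+l$ to be even. The allowed patterns are thus the pairs of integers with $b+l$ even.

If $\phi$ carries the charge $\Delta$, a SM operator of charge $-\Delta$ usually appears multiplied by $\exp(ia^0/f_a)$. The amplitudes with no axion and with one axion then scale as
\begin{equation}
\mathcal A_0=\Ord(1)\ ,\qquad\mathcal A_1=\Ord(1/f_a)\ .\label{Usual}
\end{equation}
To remove $\mathcal A_0$, Ref.~\cite{AS} couples $\phi$ only through $\partial_\mu\phi\,S^\dagger V^\mu$, with $V^\mu$ a massive colored vector. However, the operator $\phi(D_\mu S)^\dagger V^\mu$ has the same charges and the same dimension, and it gives axion-free amplitudes proportional to $\langle\phi\rangle$. It is also needed as a counterterm: closing the $\phi$ and $S$ lines on a $\phi^\dagger\phi\,S^\dagger S$ vertex gives a logarithmic divergence proportional to $V^\mu D_\mu(\phi S^\dagger)$. No $U(1)$ symmetry can tell the two operators apart, so we turn to a non-Abelian one.

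\subsection{Introducing the mediators\label{SecMed}}

Let $J_1$ and $J_2$ be two left-handed fermionic operators of dimension at most $5/2$. They belong to the same representation $\mathbf R$ of the SM gauge group, but have different charges $\bq_1$ and $\bq_2$, with
\begin{equation}
\Delta=\bq_2-\bq_1\ .
\end{equation}
They are made of SM fields and of some extra scalars and vector-like fermions, whose renormalizable Lagrangian $\mathcal L_J$ conserves $\BN$ and $\LN$. The extra scalars have no vacuum expectation value (VEV), and we require the following:
\begin{itemize}
\item[(C)] No gauge-singlet scalar of $\mathcal L_J$ has a charge proportional to $\Delta$, zero included. No gauge-invariant product of two of its scalars has the charge $\pm\Delta$ or $\pm2\Delta$.
\end{itemize}
Suitable operators are given for every $\Delta$ in Sec.~\ref{Sec3}.

We now add a symmetry $SU(2)_F$, for the moment global, with two doublets: a gauge-singlet scalar $\Phi=(\Phi_1,\Phi_2)^T$ and a fermion $\chi_L\sim\mathbf R$. Two $SU(2)_F$ singlets $F_{1R},F_{2R}\sim\mathbf R$ complete the spectrum. With $\tilde\Phi=(-\Phi_2^*,\Phi_1^*)^T$, and leaving kinetic terms implicit,
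\begin{align}
\mathcal L&=\mathcal L_{\rm KSVZ}+\mathcal L_J-V(\phi,\Phi)\nonumber\\
&\quad-\left(y_1\bar\chi_L\Phi F_{1R}+y_2\bar\chi_L\tilde\Phi F_{2R}-\bar F_{1R}J_1-\bar F_{2R}J_2+h.c.\right).\label{Lagr}
\end{align}
Apart from $V$, this is invariant under
\begin{equation}
\mathcal G=SU(2)_F\otimes U(1)^2_{\bar Q}\otimes U(1)_\phi\ .
\end{equation}
The two charges $\bar Q$ are equal to $(\BN,\LN)$ on the SM fields and on those of $\mathcal L_J$. For the other fields, with $\bar\bq=(\bq_1+\bq_2)/2$,
\begin{equation}
\begin{tabular}[c]{cccccccccc}\hline
&$\phi$&$\Psi_L$&$\Psi_R$&$\Phi_1$&$\Phi_2$&$\chi_{1L}$&$\chi_{2L}$&$F_{1R}$&$F_{2R}$\\\hline
$\bar Q$&$0$&$0$&$0$&$\Delta/2$&$\Delta/2$&$\bar\bq$&$\bar\bq$&$\bq_1$&$\bq_2$\\
$Q_\phi$&$1$&$1$&$0$&$0$&$0$&$0$&$0$&$0$&$0$\\
$T_3$&$0$&$0$&$0$&$1/2$&$-1/2$&$1/2$&$-1/2$&$0$&$0$\\\hline
$Q$&$\Delta$&$\Delta$&$0$&$0$&$\Delta$&$\bq_1$&$\bq_2$&$\bq_1$&$\bq_2$\\\hline
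\end{tabular}\label{Charges}
\end{equation}
The last line, $Q=\bar Q+\Delta(Q_\phi-T_3)$, defines the exact $U(1)_\BN\otimes U(1)_\LN$ symmetry of the model.

All the other renormalizable $\mathcal G$-invariant couplings are understood in Eq.~(\ref{Lagr}). We also include all the operators of dimension one or two that break $\mathcal G$ but conserve $Q$. By (C), these are
\begin{equation}
\Phi_1\ ,\quad\Phi_1^2\ ,\quad\Phi_1^\dagger\Phi_1\ ,\quad\phi^\dagger\Phi_2\ ,\label{Soft}
\end{equation}
and their conjugates. When a symmetry is broken only by operators of dimension at most $d<4$, the symmetry-breaking counterterms also have dimension at most $d$~\cite{Symanzik}. This set of couplings is therefore closed under renormalization.

To exhibit the vacuum we need, take
\begin{equation}
V=\lambda\left(\phi^\dagger\phi-v_\phi^2/2\right)^2+m^2\left|\Phi_1-w/\sqrt2\right|^2+m^2\left|\Phi_2-r\phi\right|^2\ ,\label{Pot}
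\end{equation}
with all parameters positive. Once expanded, it contains only $\mathcal G$-invariant terms and those of Eq.~(\ref{Soft}). It vanishes exactly on the circle
\begin{equation}
\phi=\frac{v_\phi}{\sqrt2}e^{i\theta}\ ,\qquad\Phi=\frac{v_\Phi}{\sqrt2}\,\xi(\theta)\ ,\qquad\xi(\theta)=\begin{pmatrix}c\\ s\,e^{i\theta}\end{pmatrix},\label{Vac}
\end{equation}
where $c^2+s^2=1$, $c\,v_\Phi=w$ and $s\,v_\Phi=r\,v_\phi$. All the transverse modes are massive, so a circle of minima with $sc\neq0$ persists when the other allowed couplings are turned on but kept small enough. There is a single Goldstone boson,
\begin{equation}
a^0=f_a\theta\ ,\qquad f_a^2=v_\phi^2+s^2v_\Phi^2\ .
\end{equation}
The mass of $\Psi$ has the phase $\theta$, so $a^0$ has the usual KSVZ coupling to gluons and solves the strong CP puzzle.

The PQ symmetry is unified with $\BN$ and $\LN$ in the sense of Ref.~\cite{AS}. Indeed, under any $U(1)$ symmetry of the Lagrangian, Eq.~(\ref{Pot}) forces $\Phi_1$ to be neutral and $\Phi_2$ to have the charge of $\phi$. The Yukawa couplings then set this charge equal to that of $J_2$ minus that of $J_1$. Thus, $\phi$ cannot be rotated without rotating quarks or leptons. Its VEV breaks $U(1)_{b\BN+l\LN}$ and leaves $U(1)_{b\LN-l\BN}$ exact.

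On the circle, the Yukawa couplings are diagonalized by
\begin{equation}
\chi_L=\xi F_{1L}+\tilde\xi F_{2L}\ ,\qquad\tilde\xi=(-s\,e^{-i\theta},c)^T\ .
\end{equation}
This gives two Dirac fermions of masses $M_i=y_iv_\Phi/\sqrt2$, which we take real. They do not mix for any value of $\theta$, because $\xi^\dagger\tilde\xi=0$. The rotation has unit determinant, hence does not alter the anomalous couplings. Its only effect comes from the kinetic term of $\chi_L$:
\begin{equation}
\delta\mathcal L_{\rm Der}=-\frac{\partial_\mu a^0}{f_a}\,\bar F_L\gamma^\mu KF_L\ ,\qquad K=\begin{pmatrix}s^2&sc\,e^{-i\theta}\\ sc\,e^{i\theta}&-s^2\end{pmatrix}.\label{Der}
\end{equation}
At low energy, the equation of motion of $F_{iR}$ sets $F_{iL}=J_i/M_i$. The only term connecting $J_1$ to $J_2$ at leading order is then
\begin{equation}
\mathcal H^{eff}_\Delta=\frac{sc\,e^{ia^0/f_a}}{f_aM_1M_2}\,\partial_\mu a^0\,\bar J_2\gamma^\mu J_1+h.c.\ .\label{Heff}
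\end{equation}
Since $e^{ia^0/f_a}\partial_\mu a^0\propto\partial_\mu\phi$, this has the form sought in Ref.~\cite{AS}, but it is obtained without vector fields.

\subsection{Introducing accidental baryon and lepton numbers\label{SecRule}}

We now show that loops do not bring back Eq.~(\ref{Usual}). Call $X=(\phi,\Phi)$ the PQ sector, and call matter all the other fields, $\Psi$ included. We expand in $1/f_a$ at fixed masses, fixed ratios of VEVs within $X$, and fixed couplings among matter fields. Yukawa couplings of $X$ then scale as $1/f_a$, its quartic couplings as $1/f_a^2$, and
\begin{equation}
\mathcal L=f_a^2\,\mathcal L_X(X/f_a)+\mathcal L_M(\text{matter};X/f_a)\ .\label{Scaling}
\end{equation}
The soft terms all belong to $\mathcal L_X$, so $\mathcal L_M$ is invariant under the whole of $\mathcal G$.

Choose any vacuum $\theta$, for instance that selected by QCD, and define
\begin{equation}
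\hat Q=\bar Q-\Delta\,T_\xi\ ,\qquad T_\xi=\xi\xi^\dagger-\tfrac12\ ,
\end{equation}
where $T_\xi$ is the $SU(2)_F$ generator aligned with $\langle\Phi\rangle$. These two charges have three properties.
\begin{enumerate}
\item They are symmetries of $\mathcal L_M$, and they leave both $\langle\phi\rangle$ and $\langle\Phi\rangle$ invariant. The matter mass eigenstates thus have definite $\hat Q$, equal to $(\BN,\LN)$ for quarks and leptons.
\item They have no QCD anomaly, since $\Psi_{L,R}$ are neutral and both chiralities of $F_i$ have the charge $\bq_i$. What follows therefore also applies to hadronic states.
\item Among the fluctuations of $X$, $\delta\phi$ and $\xi^\dagger\delta\Phi$ are neutral, while $\tilde\xi^\dagger\delta\Phi$ has the charge $\Delta$.
\end{enumerate}
Of course, $\hat Q$ is not a symmetry of $\mathcal L_X$. But matter can feel this only by exchanging quanta of $X$.

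Consider a connected diagram with any number of loops. Its external states are $n_a$ axions and some SM particles, whose total $Q$ changes by $\delta Q$. By Eq.~(\ref{Scaling}), a vertex of $\mathcal L_M$ with $j$ legs of $X$ scales as $f_a^{-j}$, and a vertex of $\mathcal L_X$ with $j\geq3$ legs as $f_a^{2-j}$. Let there be $P$ vertices of the second kind, and $I$ internal $X$ lines. The vertices have $n_a+2I$ legs of $X$ in total, so the diagram scales as $f_a^{-N}$ with
\begin{equation}
N=\sum_{\mathcal L_M}j+\sum_{\mathcal L_X}(j-2)=n_a+2(I-P)\ .\label{Count}
\end{equation}
If all the $\mathcal L_M$ vertices are merged into one, the $X$ lines form a connected graph with $P+1$ vertices, so $I\geq P$. Next, by properties 1 and 3, an $\mathcal L_M$ vertex with $j$ legs of $X$ changes the $\hat Q$ of matter by $k'\Delta$, with $k'$ an integer and $|k'|\leq j$. Summing over vertices, $\delta Q=k\Delta$ with $|k|\leq\sum_{\mathcal L_M}j\leq N$. Counterterms scale like the subdiagrams they subtract. We arrive at the selection rule
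\begin{equation}
\delta Q=k\Delta\ ,\qquad N\geq\max(n_a,|k|)\ ,\qquad N=n_a\ \text{mod}\ 2\ .\label{Rule}
\end{equation}
For $k\neq0$ and $n_a=0$, $N$ is even and positive. Hence, for all $\BN$ or $\LN$ violating processes and at every loop order,
\begin{equation}
\mathcal A_0=\Ord(1/f_a^2)\ ,\qquad\mathcal A_1=\Ord(1/f_a)\ .\label{Main}
\end{equation}
This is our central result. We check in Sec.~\ref{Sec3} that $\mathcal A_1$ does not vanish at this order. The ratio of the axion-free to the one-axion rate, which grows as $f_a^2$ in Eq.~(\ref{Usual}), now falls as $1/f_a^2$.

No model can do better if the axion couples to ordinary matter at order $1/f_a$. Suppose that $i\rightarrow o+a^0$ has $\delta Q=\Delta$ and the amplitude $\mathcal A_1\neq0$. Let $i'+a^0\rightarrow o'$ be a $\BN$ and $\LN$ conserving process with an amplitude $\mathcal A'$ of order $1/f_a$. For a KSVZ axion, whose proton coupling is $C_p=-0.47(3)$~\cite{Grilli}, one can take $p+a^0\rightarrow p+\gamma$. Amplitudes have poles at one-particle intermediate states, with residues that factorize~\cite{Weinberg}. The axion-free amplitude for $i+i'\rightarrow o+o'$ thus has an axion pole of residue $\mathcal A_1\mathcal A'\neq0$. So no symmetry can forbid all the axion-free processes, and they cannot all be suppressed by more than one power of $1/f_a$ relative to $\mathcal A_1$.

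Finally, for $b\neq0$, a seesaw mechanism can be added through either $M_R\bar\nu_R^\C\nu_R$ or $\phi^\dagger\bar\nu_R^\C\nu_R$, with the $\nu_R$ mass held fixed. One exact $U(1)$ acting on $\phi$ survives. Both terms conserve the baryonic component of $\hat Q$, so the above argument still gives Eq.~(\ref{Main}) for all processes with $\Delta\BN\neq0$.

\subsection{Introducing a gauged $SU(2)_F$\label{SecGauge}}

The soft breaking is convenient but not essential, as the same result follows from exact symmetries. Let us gauge $SU(2)_F$, and cancel its anomalies with mirror fermions $\chi'_R$, $F'_{iL}$ having the quantum numbers of $\chi_L$, $F_{iR}$. We add a second scalar doublet $\Sigma$ with $\bar Q=\Delta/2$, and a real singlet $\eta$. We impose $\Psi$ number, the charges $Q=\bar Q+\Delta Q_\phi$, and a $\mathbb Z_2$ under which only $\Sigma$, $\eta$, $\phi$ and $\Psi_L$ are odd. The Lagrangian is the most general renormalizable one with these symmetries.

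The PQ sector now includes $\Sigma$, $\eta$ and the $SU(2)_F$ gauge fields. Its couplings to matter are easily listed.
\begin{itemize}
\item A Yukawa coupling of an odd scalar must contain one $\Psi_L$, hence also $\Psi_R$. Only $\phi\bar\Psi_L\Psi_R$ is allowed.
\item The $\mathbb Z_2$-even gauge invariants of degree two are $\Phi^\dagger\Phi$, $\Sigma^\dagger\Sigma$, $\phi^\dagger\phi$, $\eta^2$, $\eta\phi$, $\phi^2$, and conjugates. The last two have charges $\Delta$ and $2\Delta$, so by (C) they do not couple to matter.
\item Those of degree three are $\eta$, $\phi$ or $\phi^\dagger$ times $\Sigma^\dagger\Phi$, $\tilde\Sigma^\dagger\Phi$ or conjugates. They could only multiply a singlet scalar of charge proportional to $\Delta$, which (C) excludes.
\end{itemize}
Thus, $\mathcal L_M$ is again invariant under $\hat Q$, with $\Sigma$ and $\eta$ left inert. The gauge fields have $\hat Q=0,\pm\Delta$, and at fixed mass their coupling scales as $1/f_a$. The derivation of Eq.~(\ref{Rule}) applies unchanged.

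The required vacuum is obtained with
\begin{align}
V&=\lambda_1(\Phi^\dagger\Phi-v_\Phi^2/2)^2+\lambda_2(\Sigma^\dagger\Sigma-v_\Sigma^2/2)^2+\lambda_3(\eta^2-v_\eta^2)^2\nonumber\\
&\quad+\lambda_4|\Sigma^\dagger\Phi-\kappa\eta|^2+\lambda_5|\tilde\Sigma^\dagger\Phi-\kappa'\phi|^2\ ,
\end{align}
for positive parameters such that $c\equiv2\kappa v_\eta/(v_\Sigma v_\Phi)<1$. The gauge and $\mathbb Z_2$ symmetries allow us to set $\Sigma=(v_\Sigma/\sqrt2,0)^T$ and $\eta=v_\eta$. Then $V=0$ gives back Eq.~(\ref{Vac}), again with massive transverse modes, so the axion is the only physical Goldstone boson.

There remains the mixing of the axion with the gauge field $W_\mu$, defined by $D_\mu=\partial_\mu-iW_\mu$. In the basis $(\xi,\tilde\xi)$, the fermions $F_L$ couple to $W_\mu-K\partial_\mu\theta$, and the doublet kinetic terms are
\begin{equation}
\tfrac14v_\Phi^2\,\mathrm{Tr}(W_\mu-K\partial_\mu\theta)^2+\tfrac14v_\Sigma^2\,\mathrm{Tr}\,W_\mu^2\ .
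\end{equation}
They are stationary for $W_\mu=K\partial_\mu\theta\,v_\Phi^2/(v_\Phi^2+v_\Sigma^2)$, which has no field strength at first order in $\theta$. So the one-axion couplings in Eqs.~(\ref{Der}) and~(\ref{Heff}) are multiplied by $z=v_\Sigma^2/(v_\Phi^2+v_\Sigma^2)\neq0$, and $f_a^2=v_\phi^2+z\,s^2v_\Phi^2$. For simplicity, the formulas below are those of the global version.

\section{Coupling axions to quarks and leptons\label{Sec3}}

A scenario is specified by $\mathbf R$, $\mathcal L_J$ and $J_{1,2}$. Since Eq.~(\ref{Rule}) holds for all the allowed couplings, only two things must be checked: condition (C), and that $\mathcal A_1\neq0$. For the latter, it is enough to keep the couplings that are displayed. Tree amplitudes are algebraic functions of the parameters, so if they are non-zero at one point, they are non-zero generically. In the first three scenarios, (C) is immediate, as there is no singlet scalar in $\mathcal L_J$ and all the gauge-invariant scalar bilinears are neutral.

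\subsection{Spontaneous breaking of $\BN+\LN$}

Take $\mathbf R=(\mathbf1,\mathbf1,-2)$ and a single diquark, with
\begin{equation}
\mathcal L_J=g_SS_1^{2/3}\bar d_R^\C u_R+h.c.\ ,\qquad J_1=g_1S_1^{2/3}u_R^\C\ ,\qquad J_2=g_2H^\dagger\ell_L\ .
\end{equation}
The exact charges are
\begin{equation}
\begin{tabular}[c]{cccccc}\hline
&$\phi,\Phi_2$&$\Phi_1$&$S_1^{2/3}$&$\chi_{1L},F_{1R}$&$\chi_{2L},F_{2R}$\\\hline
$U(1)_\BN$&$1$&$0$&$-2/3$&$-1$&$0$\\
$U(1)_\LN$&$1$&$0$&$0$&$0$&$1$\\\hline
\end{tabular}
\end{equation}
so $\Delta=(1,1)$. Once the diquark is integrated out, $J_1^\C=(\bar d_R^\C u_R)u_R/\Lambda^2$ up to a phase, with $\Lambda^2=m_S^2/|g_1g_S|$. We absorb the QCD running of this operator in $\Lambda$. Its matrix elements between a proton and the vacuum, and between a proton and a $\pi^0$, are set by $\beta\approx0.0144$~GeV$^3$ and $|W_0|\approx0.13$~GeV$^2$, respectively~\cite{Aoki}. Eq.~(\ref{Heff}) becomes
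\begin{equation}
\mathcal H^{eff}_{(1,1)}=C_a\,\partial_\mu a^0\,\bar e_L\gamma^\mu p^\C+...+h.c.\ ,\qquad|C_a|=\frac{sc\,\theta_e\,\beta}{f_aM_1\Lambda^2}\ ,
\end{equation}
where $\theta_e=|g_2|v_{EW}/(\sqrt2M_2)\ll1$ is the mixing of the electron with $F_2$. Neglecting $m_e$, the spin-averaged squared amplitude is $|C_a|^2m_p^4/2$, and
\begin{equation}
\Gamma(p\rightarrow e^+a^0)=\frac{|C_a|^2m_p^3}{32\pi}\ .\label{Width}
\end{equation}

Let us also compute the leading axion-free amplitude, for the potential of Eq.~(\ref{Pot}) and no quartic couplings between $X$ and matter. Tadpoles only shift $\langle\Phi\rangle$, which does not mix $F_1$ and $F_2$. The one-loop effect thus comes from their off-diagonal self-energy. Set $\theta=0$ and $M=\mathrm{diag}(M_1,M_2)$. Write the couplings of the real scalar eigenstates $\varphi_A$, of masses $m_A$, as $-\varphi_A\bar F_LK_AMF_R+h.c.$. For the axion, $K_A=iK/f_a$. At small momentum, the self-energy contains $\bar F_LZ_Li\slashed DF_L-(\bar F_LZ_MMF_R+h.c.)$, with
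\begin{gather}
Z_L=\sum_AK_AM^2B_1^AK_A^\dagger\ ,\qquad Z_M=-\sum_AK_AM^2B_0^AK_A\ ,\nonumber\\
B_k^A=\int_0^1\frac{x^kdx}{16\pi^2}\ln\frac{\Lambda_{UV}^2}{x\,m_A^2+(1-x)M^2}\ .
\end{gather}
The kinetic term of $F_R$ only contributes to operators with more derivatives. Now $F_L=(1-Z_M^\dagger)M^{-1}J$, which gives
\begin{equation}
\delta\mathcal L=\frac{\epsilon}{M_1M_2}\bar J_2\,i\slashed DJ_1+h.c.\ ,\qquad\epsilon=(Z_L-Z_M-Z_M^\dagger)_{21}\ .
\end{equation}
Each off-diagonal entry has one vertex with $\xi^\dagger\delta\Phi$ and one with $\tilde\xi^\dagger\delta\Phi$. These fields are orthogonal, so $\Lambda_{UV}$ cancels in the sum over $A$. If all the massive scalars lie at around $m\gg M_i$, their role is to replace $\Lambda_{UV}$ by $m$ in the axion term, for which $B_0\approx2B_1\approx\ln(m^2/M^2)/16\pi^2$. Up to terms without a large logarithm,
\begin{equation}
\epsilon=-\frac{3s^3c}{32\pi^2f_a^2}\left(M_1^2\ln\frac{m^2}{M_1^2}-M_2^2\ln\frac{m^2}{M_2^2}\right).\label{Eps}
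\end{equation}
This is finite and of order $1/f_a^2$, in agreement with Eq.~(\ref{Main}). Moving the derivative onto the electron, the one-loop result is
\begin{equation}
\frac{\Gamma(p\rightarrow e^+\pi^0)}{\Gamma(p\rightarrow e^+a^0)}=\left(1-\frac{m_\pi^2}{m_p^2}\right)^2\left|\frac{\epsilon f_a}{sc}\,\frac{W_0}{\beta}\,\frac{m_e}{m_p}\right|^2.\label{Ratio}
\end{equation}

As an illustration, take $f_a=10^{11}$~GeV, $m=10^8$~GeV, $s=c$, $M_1=2M_2=2$~TeV, $\theta_e=10^{-2}$ and $\Lambda=3\times10^6$~GeV. Then $|C_a|\approx4\times10^{-32}$~GeV$^{-1}$ and
\begin{equation}
\tau(p\rightarrow e^+a^0)\approx1.6\times10^{33}\ \text{yr}\ .
\end{equation}
This is twice the Super-Kamiokande limit of $7.9\times10^{32}$~yr for a positron and a massless invisible particle~\cite{SK}. At the same point, $|\epsilon|\approx1.5\times10^{-17}$ and Eq.~(\ref{Ratio}) gives $2\times10^{-16}$. Higher loops are also of order $1/f_a^2$, but they may avoid the helicity suppression. We have not computed them. As a rough indication, replacing $m_e$ by $m_p$ raises the ratio to about $10^{-9}$.

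\subsection{Spontaneous breaking of $\BN-\LN$}

With the same $\mathcal L_J$, take $\mathbf R=(\mathbf1,\mathbf1,0)$ and
\begin{equation}
J_1=g_1S_1^{2/3}d_R^\C\ ,\qquad J_2=\mu\,\nu_R^\C\ ,
\end{equation}
with $\mu\ll M_2$. Then $\bq_1=(-1,0)$, $\bq_2=(0,-1)$, and $\Delta=(1,-1)$. Up to a phase,
\begin{equation}
\mathcal H^{eff}_{(1,-1)}=\frac{sc\,\mu}{f_aM_1M_2\Lambda^2}\,\partial_\mu a^0\,(\bar d_R^\C u_R)(\bar\nu_R\gamma^\mu d_R)+h.c.\ ,
\end{equation}
which is one of the derivative operators of Ref.~\cite{AS}. For Dirac neutrinos, it induces $n\rightarrow\nu a^0$, at the rate of Eq.~(\ref{Width}) with $\theta_e\rightarrow\mu/M_2$ and $m_p\rightarrow m_n$.

Alternatively, take $\mathbf R=(\mathbf1,\mathbf1,2)$, the coupling $S_1^{4/3}\bar d_R^\C d_R$, and $J_1=g_1S_1^{4/3}d_R^\C$, $J_2=\mu\,e_R^\C$. The charges are the same, and one gets $\partial_\mu a^0(\bar d_R^\C d_R)(\bar e_R\gamma^\mu d_R)$. This provides a renormalizable origin for the operator $\mathcal O_{\partial aed}$ of Ref.~\cite{Li}, which induces $n\rightarrow K^+e^-a^0$.

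\subsection{Spontaneous breaking of $\BN$}

Take $\mathbf R=(\mathbf1,\mathbf1,0)$ and two colored scalars,
\begin{gather}
\mathcal L_J=g_SS_1^{2/3}\bar d_R^\C u_R+\mu HS_2^{1/3\dagger}S_1^{2/3}+h.c.\ ,\nonumber\\
J_1=g_1S_1^{2/3}d_R^\C\ ,\qquad J_2=g_2S_2^{1/3\dagger}q_L\ .
\end{gather}
Both scalars have $Q=(-2/3,0)$, so $\bq_2=-\bq_1=(1,0)$ and $\Delta=(2,0)$. At low energy, $J_1^\C\propto(\bar d_R^\C u_R)d_R$ and $J_2\propto(\bar d_R^\C u_R)d_L$ both interpolate the neutron. Since $\bar n^\C\gamma^\mu n=0$, Eq.~(\ref{Heff}) gives the coupling $\partial_\mu a^0\,\bar n^\C\gamma^\mu\gamma_5n$ at order $1/f_a$.

By Eq.~(\ref{Rule}), there is no $\Delta\BN=1$ decay, and every axion-free $\Delta\BN=2$ amplitude is of order $1/f_a^2$. This includes both kinds of effects found in Ref.~\cite{BS}, mixing in vacuum and in weak decays, because the weak interactions conserve $\hat Q$. The hierarchy concerns axions with hadronic momenta, as in dinucleon decays. The gradients of a dark matter axion field are far smaller, and we do not dispute the conclusion of Ref.~\cite{BS} that they induce no observable oscillations.

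\subsection{Spontaneous breaking of $b\BN+l\LN$}

Let us now treat any allowed pattern other than $(1,\pm1)$. Since $\Delta$ and $-\Delta$ describe the same pattern, we take $b\geq0$. We keep $\mathbf R=(\mathbf1,\mathbf1,0)$ and $J_1=g_1S_1^{2/3}d_R^\C$, so we need a $J_2$ of charge $\bq_2=(b-1,l)$. It will be assembled one unit of charge at a time.

Introduce two gauge-singlet Dirac fermions $N_{\bs}$, of charges $\bs=(1,0)$ and $(0,1)$, and define $N_{-\bs}=N_{\bs}^\C$. Join the origin to $\bq_2$ by unit steps $\bs_1,...,\bs_t$, in the following order:
\begin{equation}
\begin{tabular}[c]{lll}\hline
Pattern&Steps&$t$\\\hline
$b\geq1$, $l\neq0$&$|l|$ times $(0,\mathrm{sgn}\,l)$, then $b-1$ times $(1,0)$&$b+|l|-1$\\
$b=0$&$(-1,0)$, then $|l|$ times $(0,\mathrm{sgn}\,l)$&$|l|+1$\\
$l=0$&$(0,1)$, then $b-1$ times $(1,0)$, then $(0,-1)$&$b+1$\\\hline
\end{tabular}\label{Path}
\end{equation}
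In all cases, $t$ is odd and at least three. Let $\bp_k=\bs_1+...+\bs_k$ and $\Theta_1=N_{\bs_1}$. For $2\leq k\leq t-1$, introduce a gauge singlet $\Theta_k$ of charge $\bp_k$, which is a complex scalar for even $k$ and a Dirac fermion for odd $k$. The scenario is
\begin{align}
\mathcal L_J&=g_SS_1^{2/3}\bar d_R^\C u_R+h_\BN\bar N_{(1,0)}S_1^{2/3\dagger}d_R+h_\LN\bar N_{(0,1)}H\ell_L\nonumber\\
&\quad+\sum_{k\ \rm even}h_k\Theta_k^\dagger\bar\Theta_{k-1}^\C N_{\bs_k}+\sum_{k\ \rm odd}h_k\Theta_{k-1}\bar\Theta_kN_{\bs_k}+h.c.\ ,\nonumber\\
J_2&=g_2\Theta_{t-1}(N_{\bs_t})_L\ ,
\end{align}
with sums over $2\leq k\leq t-1$. These are all Yukawa couplings, and they fix the charge of each new field from those of the quarks and leptons. In particular, $J_2$ has the charge $\bp_t=\bq_2$. For $(1,\pm3)$, $t=3$ and a single scalar $\Theta_2$ is needed.

To check (C), consider $\omega(Q)=b\LN-l\BN$, which vanishes on the multiples of $\Delta$. For $1\leq k\leq t-1$, $\omega(\bp_k)$ is non-zero and has a fixed sign. It has the sign of $l$ in the first line of Eq.~(\ref{Path}), and is equal to $l$ in the second and to $b$ in the third. Thus, neither $\bp_k$ nor $\bp_j+\bp_k$ is proportional to $\Delta$. For two scalars, the difference $\bp_j-\bp_k$ is a sum of at most $t-3<b+|l|$ unit steps, which is too short to reach $\pm\Delta$ or $\pm2\Delta$. So (C) holds.

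There remains to check that $\mathcal A_1\neq0$. This is not obvious from the leading local operator, which can vanish by Fermi statistics when many identical fields appear, so we look at the full tree amplitude. For $M_1>M_2$, Eq.~(\ref{Der}) gives
\begin{equation}
\Gamma(F_1\rightarrow F_2a^0)=\frac{s^2c^2M_1^3}{32\pi f_a^2}\left(1-\frac{M_2^2}{M_1^2}\right)^3\neq0\ .
\end{equation}
Choose the masses so that the two-body decays
\begin{gather}
F_1\rightarrow S_1^{2/3}\bar d\ ,\qquad F_2\rightarrow\Theta_{t-1}N_{\bs_t}\ ,\qquad\Theta_k\rightarrow\Theta_{k-1}N_{\bs_k}\ ,\nonumber\\
N_{(1,0)}\rightarrow S_1^{2/3\dagger}d\ ,\qquad N_{(0,1)}\rightarrow\nu h\ ,\qquad S_1^{2/3}\rightarrow\bar u\bar d\ ,
\end{gather}
are all open. Consider the process in which $\bar u\bar d\bar d$ form $F_1$, which emits the axion, after which $F_2$ cascades down to SM particles. It has $\delta Q=\bq_2-\bq_1=\Delta$. On the simultaneous poles of all the intermediate states, its residue is the product of the on-shell two-body amplitudes, summed over intermediate spins. Diagrams in which identical final particles are exchanged between different branches have their poles in other invariants, and cannot cancel it. Each step has a non-zero width, whatever the polarization of the parent. The squared residue therefore has a positive integral over the decay angles, and $\mathcal A_1$ does not vanish at order $1/f_a$. As noted above, this extends to generic masses and couplings.

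\section{Conclusions\label{Ccl}}

We have constructed QCD axion models in which $\BN$ and $\LN$ are violated mainly through axion emission. Our results are:
\begin{enumerate}
\item For every non-zero pair of integers $(b,l)$ with $b+l$ even, there is a renormalizable KSVZ model with $U(1)_{PQ}=U(1)_{b\BN+l\LN}$ and a single Goldstone boson. This covers all the patterns allowed for SM external states.
\item In these models, transitions with $(\Delta\BN,\Delta\LN)=(b,l)$ occur at order $1/f_a$ with one axion. Axion-free violation starts at order $1/f_a^2$, at any number of loops. For $\Delta\BN\neq0$, this survives the addition of a seesaw mechanism.
\item The hierarchy requires no relation among couplings. It follows from a softly broken $SU(2)_F$ or, when that group is gauged, from exact symmetries with the most general renormalizable Lagrangian.
\item The hierarchy is optimal. For any axion coupled to ordinary matter at order $1/f_a$, some axion-free amplitude is smaller than the one-axion amplitude by only one power of $1/f_a$.
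\item In the $\BN+\LN$ model, the one-loop axion-free operator is finite, see Eq.~(\ref{Eps}). Proton decay could then be seen as a monoenergetic positron, with no signal in $p\rightarrow e^+\pi^0$.
\end{enumerate}

Some limitations should be kept in mind. The mediators must be much lighter than $f_a$, so their Yukawa couplings to $\Phi$ are small, though radiatively stable. Planck-suppressed operators are assumed negligible, as they must be for the PQ symmetry itself. The stable $\Psi$, and the broken $\mathbb Z_2$ of the gauged version, call for a PQ breaking before inflation. For large $|b|+|l|$, the rates are not expected to be observable. Finally, the two-axion scenarios of Ref.~\cite{AS} are not protected by this mechanism, since Eq.~(\ref{Rule}) allows two-axion and axion-free amplitudes at the same order.

Within these limits, the bounds on conventional nucleon decays do not preclude an observable decay into the QCD axion, and the searches discussed in Refs.~\cite{Fridell,Li,Fan} test complete models.

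\end{document}
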